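\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\zave}{z_{\mathrm{ave}}}
\newcommand{\zbf}{\mathbf{z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Resource-Optimal Wireless Consensus for Every Path-Loss Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, which combinations of transmit energy, elapsed time, and time-bandwidth product permit exact averaging consensus in the wireless model of Nokleby, Bajwa, Calderbank, and Aazhang. The result covers every path-loss exponent $\alpha\ge2$ and both fixed and uniformly random channel phases. With $N$ nodes and order-optimal energy, the least time is $\Theta(\log\log N)$ below a critical exponent, $\Theta(\log^2N)$ at it, and an explicit power of $N$ above it. The critical exponent is $4$ for fixed phases and $2$ for uniform phases. For energy budgets of at least this order, the matching bounds extend to approximate and quantized consensus. Finally, we settle the same authors' conjecture that receiver cooperation makes all three resources nearly optimal at once. Over the Gaussian channel it holds precisely when $\alpha\le4$ for uniform phases and $\alpha\le6$ for fixed phases.
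\end{abstract}

\section{Introduction}
Suppose that $N$ wireless nodes, scattered at random over the unit square, hold real measurements $z_n(0)$, and that all of them must learn the mean $\zave=N^{-1}\sum_nz_n(0)$. A node that raises its power reaches farther and so saves time. It also spends more energy, and it forces more of its neighbors onto other frequencies. The cost of consensus therefore has three components: the total energy $E$, the elapsed time $T$, and the time-bandwidth product $B$.

Nokleby, Bajwa, Calderbank, and Aazhang \cite{NBCA} formulated this problem and proposed {\em hierarchical averaging}. For path-loss exponents $2\le\alpha<4$ and any small $\kappa>0$, their algorithm reaches exact consensus with $T,B=O(N^\kappa)$. With fixed channel phases its energy is within a factor $O(N^{\kappa\alpha/2})$ of the benchmark $N^{1-\alpha/2}$, which is the cost of one nearest-neighbor transmission per node. With uniformly random phases it loses a further factor $N^{\alpha/2-1}$. Their lower bounds on $T$ and $B$ are constants. They conjectured that cooperation among receivers would give near-optimal performance for all phases and exponents.

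This leaves the basic question open: {\em Which budgets of energy, time, and bandwidth suffice for consensus?}

\subsection{Contributions}
We answer the question up to constant factors. After fixing the model in Section \ref{sect:prelim}, we prove lower bounds in Section \ref{sect:inner}. They allow cooperative transmission, randomization, and nonlinear processing. In Section \ref{sect:algorithm} we match them with a linear algorithm, {\em hierarchical relaying}. Corollary \ref{cor:region} gives the resulting region of feasible budgets. In particular, exact consensus with energy $O(N^{1-\alpha/2})$ is always possible, and the least time and time-bandwidth product at that energy have the following orders.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
Phases & Exponent & Least $T$ & Least $B$\\
\hline
fixed & $2\le\alpha<4$ & $\log\log N$ & $\log N$\\
fixed & $\alpha=4$ & $\log^2N$ & $\log^2N$\\
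fixed & $\alpha>4$ & $N^{(\alpha-4)/(2\alpha-6)}$ & $N^{(\alpha-4)/(2\alpha-6)}$\\
uniform & $\alpha=2$ & $\log^2N$ & $\log^2N$\\
uniform & $\alpha>2$ & $N^{(\alpha-2)/(2\alpha-2)}$ & $N^{(\alpha-2)/(2\alpha-2)}$\\
\hline
\end{tabular}
\end{center}
The two minima are attained together except in the first row, where $B=O(\log N)$ forces $T=\Omega(\log N)$. Our bounds also match for every tolerance $\epsilon\le1/4$, whenever the energy budget is at least of the benchmark order.

In Section \ref{sect:quantization} we treat finite-rate links. In Section \ref{sect:receiver} we allow arbitrary receiver cooperation and find the exact range of $\alpha$ in which the conjecture of \cite{NBCA} holds.

\subsection{Prior Work}
Gossip algorithms \cite{boyd,benezit,tsianos} use short links of a fixed range, and so need time polynomial in $N$. The nested cells and cooperative broadcasts that avoid this delay come from \cite{NBCA}, which builds on the hierarchical cooperation of \cite{ozgur}.

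The closest other work is that of Balister, Bollob\'as, Anandkumar, and Willsky \cite{BBAW}. They deliver an exact sum to a single node over non-cooperative unicast links, in time $T=\lceil\log_2N\rceil+\Delta$. In the plane, for $\alpha>2$, they show that the least energy is $\Theta(1+N^{\alpha/2-1}(1+\Delta)^{1-\alpha})$ times the benchmark. The exponent in the last row of our table is thus theirs, as is the idea of dividing a budget of hops geometrically among the levels of a hierarchy. For $\alpha=2$ they prove the upper bound $O(1+T^{-1}\log^2N)$ on the same ratio and leave a logarithmic gap. Our lower bound closes it.

Related tradeoffs are known for range assignment with a constant number of hops \cite{CPS}, for the depth and weight of spanning trees \cite{DES}, and for complete graphs with random weights, where a $\log\log N$ depth threshold appears \cite{AFW}. That beamforming can spread a single message in $\Theta(\log\log N)$ rounds is shown in \cite{JS,SOJ}. Here many sources share one energy budget, so the lower bounds must control how many of them a single transmission can serve.

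\section{Preliminaries}\label{sect:prelim}
Logarithms are natural unless a base is shown. The positive constants $c,C$, which may change from line to line, and all implied constants depend only on $\alpha$. We take $N$ sufficiently large.

\subsection{System Model}
We use the model of \cite{NBCA} with all lengths multiplied by $W=\sqrt N$. The nodes are independent and uniform in $[0,W]^2$, and $|m-n|$ is the distance between nodes $m$ and $n$. Power is measured in units that make the reception threshold equal to one, and a slot has unit duration. In the notation of \cite{NBCA}, our unit of energy is $K\gamma G^{-1}N^{-\alpha/2}$. {\em From now on, the benchmark energy is therefore $\Theta(N)$.}

In each slot some disjoint sets of nodes, called {\em clusters}, transmit. A cluster may be a single node. It sends one message, which each of its members must be able to compute. Let $P_m$ be the power of node $m$. Node $n$ {\em hears} the cluster $\Cc$ if $n\in\Cc$ or
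\begin{equation}\label{eqn:hear}
\sum_{m\in\Cc}P_m|m-n|^{-\alpha}\ge1\quad\text{(uniform phases)},\qquad
\sum_{m\in\Cc}\sqrt{P_m}\,|m-n|^{-\alpha/2}\ge1\quad\text{(fixed phases)}.
\end{equation}

Form a graph on the clusters and the silent nodes, joining two of them if a node of one hears the other. Clusters within two hops of each other need different frequencies, and silent nodes need none. Let $B(t)$ be the least number of frequencies that suffices in slot $t$. No node hears more than $B(t)$ clusters in that slot.

The clusters and powers may depend on the placement and on a shared random seed, but not on the measurements. A node's messages and its final estimate $z_n(T)$ may be any functions of the placement, the seed, its own measurement, and the messages that it has already heard.

\subsection{Performance Metrics}
An algorithm with $T$ slots achieves {\em $\epsilon$-consensus} if, for every $\zbf(0)\in\mathbb R^N$,
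\begin{equation}
\Pr\big(\norm{\zbf(T)-\zave\mathbf1}>\epsilon\norm{\zbf(0)}\big)\le\epsilon,
\end{equation}
where the norm is Euclidean and the probability is over the seed. We assume $0\le\epsilon\le1/4$, and $\epsilon=0$ is exact consensus. Let $E_t$ be the total power in slot $t$. Then $E=\sum_tE_t$ and $B=\sum_tB(t)$, each taken in the worst case over the seed.

Put $\phi=1$ for fixed phases and $\phi=0$ for uniform phases, and define
\[
\delta=\alpha-2-2\phi,\qquad k=\min\{N,\epsilon^{-2}\},\qquad\lambda=\log k,\qquad M=N^\phi k^{1-\phi}.
\]
Thus $\delta$ is the excess of $\alpha$ over the critical exponent, and $k=M=N$ for exact consensus. We shall show that an energy budget $aN$ imposes a delay of order
\begin{equation}\label{eqn:tau}
\tau(a)=\begin{cases}
\Psi(N,aN/k),&\delta<0,\\[2pt]
\Psi(M,a)+\dfrac{\lambda}{\log(1+a/\lambda)},&\delta=0,\\[8pt]
\Psi(M,a/W^\delta)+(W^\delta/a)^{1/(1+\delta)},&\delta>0,
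\end{cases}
\qquad\text{where}\quad\Psi(x,y)=\log\Big(2+\frac{\log x}{\log(2+y)}\Big).
\end{equation}
Doubling $a$ changes $\tau(a)$ by a bounded factor. We also note that
\begin{equation}\label{eqn:robust}
y'\le((2+y)\log N)^{C}\quad\Longrightarrow\quad\Psi(N,y)=O(\Psi(N,y')).
\end{equation}
Indeed, if $2+y\ge\log N$ then $\log(2+y')=O(\log(2+y))$, and otherwise $\Psi(N,y')=\Omega(\log\log N)$.

\subsection{Node Placement}
A {\em dyadic length} is a number $\ell=W2^{-j}\ge1$, with $j\ge0$ an integer. The {\em $\ell$-cells} are the $N/\ell^2$ grid squares of side $\ell$. Let $r_0$ be the least dyadic length that is at least $30\sqrt{\log N}$.

We use the bounded differences inequality \cite{BLM}: if $f$ is a function of independent variables and the $i$th can change it by at most $c_i$, then $\Pr(|f-\mathbb Ef|>u)\le2\exp(-2u^2/\sum_ic_i^2)$.

\begin{lemma}\label{lem:placement}
With probability tending to one, every cell of side $\ell\ge r_0$ contains between $0.9\ell^2$ and $1.1\ell^2$ nodes, and at least $0.9N$ nodes are {\em isolated}, meaning that no other node is within distance $1/10$.
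\end{lemma}
\begin{IEEEproof}
By the Chernoff bound, each of the at most $2N$ cells fails with probability at most $2e^{-\ell^2/300}\le2N^{-3}$. A node is isolated with probability at least $1-\pi/100$. A disc of radius $1/10$ holds boundedly many points that are pairwise more than $1/10$ apart, so moving one node changes the number of isolated nodes by $O(1)$. Bounded differences completes the proof.
\end{IEEEproof}

Our theorems hold for every placement satisfying Lemma \ref{lem:placement} and Lemma \ref{lem:holes} below. They therefore hold with high probability, simultaneously for all tolerances and budgets. For such a placement, a disc of radius $r\ge r_0$ contains $O(r^2)$ nodes. Summing over dyadic annuli gives, for fixed $p>2$,
\begin{equation}\label{eqn:tail}
\sum_{m:\,|m-n|\ge d}|m-n|^{-p}=O(d^{2-p})\qquad(d\ge r_0).
\end{equation}

\section{Inner Bounds}\label{sect:inner}
In this section we bound the speed at which a measurement can spread. We first compute the cost of a long transmission.

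\begin{lemma}\label{lem:power}
Let a cluster of total power $P$ be heard by a node at distance at least $d\ge r_0$ from all its members.
\begin{enumerate}
\item[(a)] If the cluster lies in a disc of radius $r\ge r_0$, then $P\ge cd^\alpha r^{-2\phi}$.
\item[(b)] If $\delta\ge0$, then $P\ge cd^{2+\delta}$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For uniform phases, (\ref{eqn:hear}) gives $P\ge d^\alpha$. For fixed phases, Cauchy--Schwarz gives $1\le P\sum_{m\in\Cc}|m-n|^{-\alpha}$. This sum is $O(r^2d^{-\alpha})$ in case (a), and it is $O(d^{2-\alpha})$ in case (b) by (\ref{eqn:tail}).
\end{IEEEproof}

Fix the seed. Define the set of nodes {\em influenced} by node $i$ through $I_i(0)=\{i\}$ and
\[
I_i(t)=I_i(t-1)\cup\{n:\ n\text{ hears in slot $t$ a cluster contained in }I_i(t-1)\}.
\]
The message of any other cluster can be computed by a node outside $I_i(t-1)$. By induction, what a node outside $I_i(t)$ knows at time $t$ does not depend on $z_i(0)$. Hence $z_n(T)$ depends only on the measurements in $S_n=\{i:n\in I_i(T)\}$.

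We shall twice use the following consequence of the triangle inequality. Suppose that, under one seed, the error is within tolerance for two inputs of norm $\sqrt N$. If their averages differ by $D$, and $\theta N$ nodes have the same output on both, then
\begin{equation}\label{eqn:two}
D\sqrt\theta\le2\epsilon\le1/2.
\end{equation}

\begin{lemma}\label{lem:sources}
For any $\epsilon$-consensus algorithm there are a seed, a node $n$, and a nonempty set $U\subseteq S_n$ with the following properties. Its size $q$ satisfies $q=\Theta(\min\{k,N/\log N\})$ and $q\le N/r_0^2$. Its members are at distance at least $W/16$ from $n$. Every disc of radius $r$ contains $O(1+qr^2/N)$ of them.
\end{lemma}
\begin{IEEEproof}
First let $\epsilon\le1/1600$. Let $q_0\ge256$ be the largest power of four not exceeding $\min\{10^{-4}\epsilon^{-2},N/r_0^2\}$, and divide the square into $q_0$ cells. Give the nodes of each cell a common measurement, uniform on $[0,1)$ and independent between cells. Then $\norm{\zbf(0)}\le\sqrt N$. Whenever the algorithm succeeds, at least $3/4$ of the nodes have error at most $2\epsilon$. Hence
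\begin{equation}\label{eqn:accurate}
\frac1N\sum_n\Pr\big(|z_n(T)-\zave|\le2\epsilon\big)\ge\frac12.
\end{equation}

Suppose that, for every seed, every $S_n$ misses at least half of the cells. Condition on the seed and on the values in the cells that meet $S_n$. This fixes $z_n(T)$. The average $\zave$ is then a constant plus at least $q_0/2$ independent uniform variables of width at least $0.9/q_0$. Its density is log-concave, and its variance is at least $1/(100q_0)$. A log-concave density on the line is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}. So every probability in (\ref{eqn:accurate}) is at most $40\epsilon\sqrt{q_0}\le0.4$, a contradiction.

Thus some $S_n$ meets more than half of the cells. At most $q_0/16$ cells come within $W/16$ of $n$. Form $U$ by choosing one member of $S_n$ from each remaining cell that it meets.

If $\epsilon>1/1600$, a single node suffices for $U$. Suppose that no seed provides one. Compare the all-ones input with the input that is $1$ on the left half of the square and $-1$ on the right half. Some seed succeeds on both, and all nodes with abscissa below $7W/16$ give the same output on both. Then $D\ge0.9$ and $\theta\ge0.9\cdot7/16$, contrary to (\ref{eqn:two}).
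\end{IEEEproof}

\begin{theorem}\label{thm:lower}
Let $\alpha\ge2$ and $a,b\ge1$. Under either phase model, an $\epsilon$-consensus algorithm with $E\le aN$ and $B\le b\lambda$ satisfies
\begin{equation}
T=\Omega\Big(\tau(a)+\frac{\lambda}{\log(1+b)}\Big),\qquad B=\Omega(\tau(a)+\lambda).
\end{equation}
\end{theorem}
\begin{IEEEproof}
Fix the seed and the set $U$ of Lemma \ref{lem:sources}. Delete the slots in which nobody transmits, so that $B\ge T\ge1$. The terms that involve $\lambda$ are bounded when $k$ is bounded. In treating them we may thus assume that $q$ is large and $\log q=\Theta(\lambda)$. Let $\rho_i(t)$ be the greatest distance from $i$ to a node of $I_i(t)$. Then $\rho_i(T)\ge W/16$ for every $i\in U$. We prove the terms one at a time.

{\em 1) Bandwidth.} All nodes that influence a whole cluster influence any one member of it. So the largest number of nodes influencing a single node grows by a factor of at most $1+B(t)$ in slot $t$. Therefore $\log q\le\sum_t\log(1+B(t))\le B$. Since $\log(1+x)\le\log(1+\eta)+x/\eta$ for $\eta>0$, we also have
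\[
\log q\le T\log(1+\eta)+b\lambda/\eta.
\]
Taking $\eta=2b\lambda/\log q$ gives $T=\Omega(\lambda/\log(1+b))$. It remains to prove $T=\Omega(\tau(a))$.

{\em 2) The term $\Psi$.} Put $R_0=r_0$ for fixed phases and $R_0=W/\sqrt q\ge r_0$ for uniform phases. For a large constant $C_1$, define
\begin{equation}\label{eqn:radii}
R_t^\alpha=(2R_{t-1})^\alpha+C_1aR_{t-1}^{2\phi}\big(N/q+R_{t-1}^2\big).
\end{equation}
Suppose that $\rho_i(t-1)\le R_{t-1}$ but $\rho_i(t)>R_t$. Then a cluster lying within $R_{t-1}$ of $i$ is heard in slot $t$ at distance at least $R_t/2$. By Lemma \ref{lem:power}(a), slot $t$ has $O(E_tR_{t-1}^{2\phi}/R_t^\alpha)$ such clusters. Each serves $O(1+qR_{t-1}^2/N)$ nodes $i\in U$. By (\ref{eqn:radii}), the product of these bounds is at most $qE_t/(2aN)$. Summing over $t$, at most half of $U$ ever violates $\rho_i(t)\le R_t$. Consequently $R_T\ge W/16$.

If $\delta<0$, the phases are fixed, and (\ref{eqn:radii}) gives $R_t\le AR_{t-1}^2$ with $A=CaN/q$. Hence $2^T\log(Ar_0)\ge\log(W/16)$. As $Ar_0\le(aN/k)\log^2N$, (\ref{eqn:robust}) yields $T=\Omega(\Psi(N,aN/k))$.

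If $\delta\ge0$, put $x_t=\min\{1,R_t/W\}$, so that $x_0\le CM^{-1/3}$. As long as $R_{t-1}\le W$, the last term of (\ref{eqn:radii}) is at most $2C_1aW^{2\phi}R_{t-1}^2$ under either phase model. It follows that $x_t\le Ax_{t-1}^{1/\alpha}$ for all $t$, now with $A=C(2+a/W^\delta)$. Iterating gives $1/16\le A^2x_0^{\alpha^{-T}}$, that is, $\alpha^T\log(16A^2)\ge\log(1/x_0)$. Hence $T=\Omega(\Psi(M,a/W^\delta))$.

{\em 3) The second term for $\delta>0$.} Fix $i\in U$. Lemma \ref{lem:power}(b) gives $\rho_i(t)-\rho_i(t-1)\le r_0+CE_t^{1/(2+\delta)}$. By H\"older's inequality,
\[
W/16\le Tr_0+CT^{(1+\delta)/(2+\delta)}(aW^2)^{1/(2+\delta)}.
\]
So either $T^{1+\delta}\ge cW^\delta/a$, or $T\ge W/(32r_0)\ge W^{\delta/(1+\delta)}$. Both suffice.

{\em 4) The second term for $\delta=0$.} Here one transmission can help sources at many different distances. Charging it for all of them would lose a logarithm, so we count only the large relative gains. Put $\varrho_i(t)=\max\{\rho_i(t),Wq^{-1/4}\}$. Let $\nu(\eta)$ be the number of pairs $(i,t)$, $i\in U$, for which $\varrho_i(t)>(1+\eta)\varrho_i(t-1)$. Clearly $\nu(\eta)\le qT$. We claim that
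\begin{equation}\label{eqn:weak}
\nu(\eta)\le Cqa/\eta^2\qquad(\eta\ge N^{-1/8}).
\end{equation}

For each counted pair, a cluster of slot $t$ lies within $\varrho=\varrho_i(t-1)$ of $i$ and is heard at distance at least $\eta\varrho\ge N^{1/8}\ge r_0$. If its power is $P$, Lemma \ref{lem:power}(b) gives
\[
Wq^{-1/4}\le\varrho\le C\sqrt P/\eta.
\]
Thus $i$ is within $C\sqrt P/\eta$ of any given member of the cluster. Since this radius is at least $W/\sqrt q$, there are $O(qP/(N\eta^2))$ such $i\in U$. Summing over all clusters proves (\ref{eqn:weak}).

Each $\varrho_i$ grows by a total factor of at least $q^{1/4}/16$. Therefore, for $\eta\ge N^{-1/8}$,
\[
cq\lambda\le\sum_{i\in U}\sum_{t=1}^T\log\frac{\varrho_i(t)}{\varrho_i(t-1)}
=\int_0^\infty\frac{\nu(u)}{1+u}\,du\le qT\log(1+\eta)+\frac{Cqa}{\eta}.
\]
Take $\eta$ to be a large constant times $a/\lambda$, so that the last term is at most half of the left side. This gives $T=\Omega(\lambda/\log(1+a/\lambda))$.
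\end{IEEEproof}

Part 4 uses only the conclusion of Lemma \ref{lem:sources}, which holds with $k=N$ as soon as one node learns the exact sum. For $\alpha=2$ and non-cooperative links it gives $\max\{1,E/N\}=\Omega(T^{-1}\log^2N)$. This matches the planar upper bound in \cite[Theorem 1]{BBAW}.

Next we show when the benchmark energy is necessary.

\begin{theorem}\label{thm:floor}
If $\epsilon\le N^{-1/2}/100$, or if $\delta>0$, then $\epsilon$-consensus requires $E=\Omega(N)$.
\end{theorem}
\begin{IEEEproof}
In the first case, repeat the argument around (\ref{eqn:accurate}) with single nodes in place of cells and $q_0=N$. It gives a seed and a node with $|S_n|>N/2$. At least $0.4N-1$ isolated nodes then influence another node. Each of them must at some time transmit as a cluster of size one, with power at least $10^{-\alpha}$.

Now let $\delta>0$. For some seed, at least $N/3$ nodes hear a cluster to which they do not belong. Otherwise $S_n=\{n\}$ always holds for at least $2N/3$ nodes. Comparing the all-ones input with an input of independent random signs, we would find a seed and signs for which both runs succeed, $D=1-o(1)$, and $\theta\ge0.3$. This contradicts (\ref{eqn:two}).

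Put $p=\alpha/(1+\phi)>2$. The isolated nodes are $1/10$-separated from all nodes, so for every $m$,
\begin{equation}\label{eqn:isolated}
\sum_{n\ne m,\ n\text{ isolated}}|m-n|^{-p}\le C.
\end{equation}
By Markov's inequality, all but $0.1N$ isolated nodes $n$ satisfy $\sum_{m\ne n}|m-n|^{-p}\le10C$. At least $0.1N$ of these hear a cluster $\Cc$ with $n\notin\Cc$. For each of them $\sum_{m\in\Cc}P_m|m-n|^{-p}\ge c$, by (\ref{eqn:hear}) and, for fixed phases, Cauchy--Schwarz. Summing over $n$ and using (\ref{eqn:isolated}) gives $E\ge cN$.
\end{IEEEproof}

Some hypothesis is needed here, although \cite[Theorem 1]{NBCA} states this energy bound for constant $\epsilon$ in general. For constant $\epsilon$, a constant number of randomly sampled measurements suffices. With fixed phases and $\alpha<4$, each sample can be beamformed through nested cells of sides $r_0,2r_0,\dots,W$. This costs $O(r_0^\alpha+W^{\alpha-2}\log N)=o(N)$.

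\section{Hierarchical Relaying}\label{sect:algorithm}
In this section we construct an algorithm that meets Theorem \ref{thm:lower}. As in \cite{NBCA}, partial sums climb a hierarchy of cells. Where energy is plentiful, they skip many levels in one slot. Where it is scarce, small teams relay them across each cell. To spend only $O(N)$ energy we must start from cells of constant area, many of which are empty, so we deal with these first.

\subsection{Hierarchical Partitioning}
Call an $\ell$-cell {\em full} if it has at least $\ell^2/4$ nodes. For an $\ell$-cell $Q$, let $\hat Q$ be the smallest full cell containing $Q$, and write its side as $\xi(Q)\ell$. This side is at most $\max\{\ell,r_0\}$. By averaging, $\hat Q$ contains a full $\ell$-cell. Fix one, and call its nodes the {\em team} of $Q$. A full cell is its own team, and the teams of two cells of equal size are equal or disjoint.

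A family of $\ell$-cells is {\em periodic} if, for some dyadic length $p$ with $\ell\le p\le N^{1/8}$, it occupies the same positions in every $p$-cell.

\begin{lemma}\label{lem:holes}
With probability tending to one, every periodic family $\Fc$ satisfies $\sum_{Q\in\Fc}\xi(Q)^\alpha\le C|\Fc|$.
\end{lemma}
\begin{IEEEproof}
It suffices to treat families with one member in each $p$-cell. There are fewer than $N$ of these, and each has $|\Fc|\ge N^{3/4}$. For $2^j\ell<r_0$, let $Z_j$ count the members of $\Fc$ whose enclosing $2^j\ell$-cell is not full. The Chernoff bound gives $\mathbb EZ_j\le|\Fc|e^{-4^j/8}$. Moving one node changes $Z_j$ by at most $2r_0^2$. By bounded differences and a union bound, with probability tending to one $Z_j\le\mathbb EZ_j+N^{2/3}$ for all $\Fc$ and $j$. On this event and that of Lemma \ref{lem:placement},
\[
\sum_{Q\in\Fc}\xi(Q)^\alpha\le|\Fc|+\sum_j2^{(j+1)\alpha}Z_j=O\big(|\Fc|+r_0^\alpha N^{2/3}\big)=O(|\Fc|).
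\]
\end{IEEEproof}

A cluster $\Cc$ {\em transmits with range $R$} if each member uses power $R^\alpha/|\Cc|^{1+\phi}$, for a total of $R^\alpha/|\Cc|^\phi$. By (\ref{eqn:hear}), it is heard by every node within $R$ of all its members, and by no node farther than $R$ from all of them.

An {\em $(s,\ell)$-layer} consists of one $\ell$-cell, called a {\em marker}, in each $s$-cell. We require that the layer be periodic or that $\ell\ge r_0$. In either case $\xi^\alpha$ has bounded mean over its markers.

A {\em step} leads from an $(s,\ell)$-layer to an $(s',\ell')$-layer with $s'\ge s$ and $\ell'\ge\ell$. The {\em successor} $Q'$ of an old marker $Q$ is the new marker in the same $s'$-cell. The {\em reach} $d$ of the step is the largest diameter of $Q\cup Q'$. Every node in the team of $Q$ is within
\[
R_Q=d+\sqrt2\,\big(\xi(Q)\ell+\xi(Q')\ell'\big)
\]
of every node in the team of $Q'$. A step takes one slot, and it can be run in two directions.
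\begin{itemize}
\item {\em Forward.} The nodes of each old team hold a common value. The team picks one of its markers $Q$ by a fixed rule, and sends its value with range $R_Q$, addressed to the team of $Q'$. Each new team adds the values addressed to it. The sum of the values over the distinct teams is preserved.
\item {\em Backward.} All new teams hold the same value. Each sends it with the largest range $R_Q$ among the predecessors $Q$ of its markers. All old teams then hold that value.
\end{itemize}

\begin{lemma}\label{lem:step}
In either direction, a step uses energy $O(Ns^{-2}d^\alpha\ell^{-2\phi})$ and $O((s'+r_0)^2/s^2)$ frequencies.
\end{lemma}
\begin{IEEEproof}
Every team involved has at least $\ell^2/4$ nodes, and $\ell\le\ell'\le d$. The energy is therefore at most
\[
C\ell^{-2\phi}\sum_QR_Q^\alpha\le Cd^\alpha\ell^{-2\phi}\sum_Q\big(\xi(Q)^\alpha+\xi(Q')^\alpha\big).
\]
All new markers have equally many predecessors, so the last sum is $O(N/s^2)$. All ranges, team diameters, and distances from a team to its markers are $O(s'+r_0)$. Teams within two hops of each other thus have markers within $O(s'+r_0)$. Each team conflicts with $O((s'+r_0)^2/s^2)$ others, and greedy coloring gives the claim.
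\end{IEEEproof}

The next lemma selects the levels of the hierarchy that we visit.

\begin{lemma}\label{lem:levels}
Fix $\mu>0$. For integers $X\ge0$ and $\bar g\ge1$ and real $y\ge0$, there are integers $0=x_0<\dots<x_J=X$ whose gaps $g_j=x_{j+1}-x_j$ satisfy
\[
g_j\le\bar g,\qquad\sum_j2^{\alpha g_j-\mu x_j}=O(1+y),\qquad J=O\big(X/\bar g+\Psi(2^X,y)\big).
\]
The implied constants here depend also on $\mu$.
\end{lemma}
\begin{IEEEproof}
Put $h=\lceil\alpha^{-1}\log_2(2+y)\rceil$ and $g_j=\min\{\bar g,\ h+\lfloor\mu x_j/(2\alpha)\rfloor,\ X-x_j\}$. The $j$th term of the sum is at most $2^{\alpha h}2^{-\mu j/2}$. At most $X/\bar g$ gaps equal $\bar g$. Every other gap, except possibly the last, multiplies $h+x_j$ by at least $1+c$. There are $O(\log(1+X/h))$ of those.
\end{IEEEproof}

\subsection{Algorithm Description}
The algorithm has parameters $\epsilon$ and $a,b\ge1$. If $\delta>0$, let $s_*$ be the largest number $W2^{-j}$, with $j\ge0$ an integer, that is at most $a^{2/\delta}/W$. It may be less than one, and it satisfies
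\begin{equation}\label{eqn:star}
s_*^\delta\le(s_*W)^{\delta/2}\le a.
\end{equation}
If $s_*<\log^\alpha N$, the second term of $\tau(a)$ exceeds $\log N$. The bounds of Theorem \ref{thm:upper} below for $(\epsilon,b)=(0,1)$ then imply those for all $(\epsilon,b)$, so in that case we reset $\epsilon=0$ and $b=1$.

Put $\bar s=\max\{(N\epsilon^3/2)^{1/2},(N\epsilon^2)^{1/8}\}$. If $\bar s<\log^\alpha N$, let $s_0\in[1,2)$ be the smallest dyadic length. Otherwise we {\em sample}, and $s_0$ is the largest dyadic length that is at most $\bar s$ and, when $\delta>0$, at most $s_*$. In this case $s_0\ge\frac12\log^\alpha N\ge r_0$. In both cases every nonempty $s_0$-cell is full. There are four stages.

{\em 1) Initialization.} Without sampling, every node sends its measurement with range $3$. The nodes of each $s_0$-cell $Q$ take the value $N^{-1}\sum_{i\in Q}z_i(0)$.

With sampling, the seed selects a uniform node $i_Q$ independently in each $s_0$-cell $Q$. Its measurement is spread to the $n_Q$ nodes of $Q$, which take the value $n_Qz_{i_Q}(0)/N$. If the phases are uniform or $\alpha=2$, node $i_Q$ simply transmits with range $\sqrt2s_0$. Otherwise it first informs its own $r_0$-cell. The message then passes through the cells of sides $s_02^{-x_J},\dots,s_02^{-x_0}$ that contain $i_Q$, each transmitting with range equal to the diameter of the next. Here the $x_j$ come from Lemma \ref{lem:levels} with $X=\bar g=\log_2(s_0/r_0)$, $\mu=\alpha-2$, and $y=as_0^{-\delta}$.

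{\em 2) Jumps.} A {\em jump} with gap $g$ is the forward step from the $(s,s)$-layer to the $(2^gs,2^gs)$-layer. By Lemma \ref{lem:step} it uses
\begin{equation}\label{eqn:jump}
\text{energy }O(Ns^\delta2^{\alpha g})\quad\text{and}\quad O(4^g+r_0^2/s^2)\text{ frequencies}.
\end{equation}
We jump from scale $s_0$ to a scale $s_1$.

{\em 3) Walks.} For dyadic $s\ge s_1$ we choose dyadic lengths $\ell(s)$ with $\ell(s_1)=s_1$ and $\ell(s)\le\ell(2s)\le2\ell(s)$. The {\em walk} at scale $s$ starts from an $(s,\ell(s))$-layer. In each forward step, every marker stays put or moves to a touching $\ell(s)$-cell within its own $s$-cell. After $s/\ell(s)-1$ steps, the four markers of each $2s$-cell touch its center. One more step replaces them by a single $\ell(2s)$-cell touching that center. The same moves are made in every $2s$-cell. Each step has reach $O(\ell(s))$, so by Lemma \ref{lem:step} the walk uses
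\begin{equation}\label{eqn:walk}
\frac s{\ell(s)}\text{ slots},\quad\text{energy }O\Big(\frac{N\ell(s)^{1+\delta}}s\Big),\quad\text{time-bandwidth product }O\Big(\frac s{\ell(s)}+\frac{r_0^2}s\Big).
\end{equation}
We walk at scales $s_1,2s_1,\dots,W/2$. In our choices below, $\ell(s)<r_0$ implies $s\le\log^CN$, so the layers are periodic whenever they need to be.

{\em 4) Return.} A single team now holds the sum $\hat z$ of the initial values of the cells. We run all steps backward, in reverse order, and every node learns $\hat z$.

Each update is a linear combination of values heard in the current slot, as in \cite{NBCA}. For $\epsilon=0$ the algorithm is deterministic.

\begin{theorem}\label{thm:upper}
Let $\alpha\ge2$ and $a,b\ge1$. Under either phase model, the jumps and walks can be chosen so that hierarchical relaying achieves $\epsilon$-consensus with
\begin{equation}
E=O(aN),\qquad T=O\Big(\tau(a)+\frac\lambda{\log(1+b)}\Big),\qquad B=O(\tau(a)+b\lambda).
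\end{equation}
\end{theorem}
\begin{IEEEproof}
{\em Accuracy.} Without sampling, $\hat z=\zave$. With sampling, $\mathbb E\hat z=\zave$ and
\begin{equation}\label{eqn:variance}
\mathrm{Var}(\hat z)\le\sum_Q\frac{n_Q}{N^2}\sum_{i\in Q}z_i(0)^2\le\frac{1.1s_0^2\norm{\zbf(0)}^2}{N^2}.
\end{equation}
The algorithm fails when $|\hat z-\zave|>\epsilon\norm{\zbf(0)}/\sqrt N$. If $s_0^2\le N\epsilon^3/2$, Chebyshev's inequality bounds the probability of this by $\epsilon$. Otherwise $s_0^8\le N\epsilon^2$. Changing $i_Q$ changes $\hat z$ by at most $2.2s_0^2\max_{i\in Q}|z_i(0)|/N$, so bounded differences gives the bound
\[
2\exp\big(-N\epsilon^2/(3s_0^4)\big)\le2\exp(-s_0^4/3)\le N^{-1/2}\le\epsilon.
\]

{\em The starting scale.} If $\epsilon<N^{-1/4}$, then $\lambda\ge\frac12\log N$. If $\epsilon\ge N^{-1/4}$, we sample, and either $s_0=s_*$ or $s_0\ge W\epsilon^{3/2}/3$. Hence
\begin{equation}\label{eqn:start}
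r_0^2/s_0=O(\lambda),\qquad\text{and}\qquad\log(W/s_0)=O(\lambda)\ \text{ unless $\delta>0$ and $s_0=s_*$}.
\end{equation}
For fixed phases we also have
\begin{equation}\label{eqn:psi}
\Psi(N,as_0^{-\delta})=O(\tau(a)).
\end{equation}
For $\delta\ge0$ this follows from $s_0\le W$. For $\delta<0$ it follows from (\ref{eqn:robust}), because $N/k\le\max\{1,\bar s^8\}\le(2s_0\log^\alpha N)^8$.

{\em Initialization.} Without sampling, this stage uses one slot, energy $O(N)$, and $O(r_0^2)=O(\lambda)$ frequencies. With sampling, each slot has one cluster of range $O(s_0)$ per $s_0$-cell, and so needs $O(1)$ frequencies. Also $s_0^\delta\le a$, by (\ref{eqn:star}) if $\delta>0$. Direct transmission costs $O(Ns_0^{\alpha-2})$, which is $O(aN)$ in the cases where we use it. Spreading through nested cells costs
\[
\frac N{s_0^2}\,O\Big(r_0^\alpha+s_0^{\alpha-2}\sum_j2^{2g_j-(\alpha-2)x_j}\Big)=O\big(N+Ns_0^\delta(1+as_0^{-\delta})\big)=O(aN),
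\]
and it takes $O(\tau(a))$ slots by Lemma \ref{lem:levels} and (\ref{eqn:psi}).

{\em Jumps and walks.} All gaps will be at most $\bar g=\lceil\log_4(1+b)\rceil$, and $X=\log_2(s_1/s_0)$ will be $O(\lambda)$ by (\ref{eqn:start}). The terms $4^g$ in (\ref{eqn:jump}) then sum to $O(b\lambda)$. The terms containing $r_0^2$ in (\ref{eqn:jump}) and (\ref{eqn:walk}) sum to $O(r_0^2/s_0)=O(\lambda)$. It remains to show that the energy is $O(aN)$, that there are $O(\tau(a)+\lambda/\bar g)$ jumps, and that the walks take $O(\tau(a))$ slots.

{\em Case $\delta<0$.} Take $s_1=W$. Jump through the scales $s_02^{x_j}$ given by Lemma \ref{lem:levels} with $\mu=-\delta$ and $y=as_0^{-\delta}$. The energy is $O(Ns_0^\delta(1+y))=O(aN)$, and (\ref{eqn:psi}) bounds the number of jumps.

{\em Case $\delta=0$, $a\ge\lambda$.} Take $s_1=W$. Use the gap $g=\min\{\bar g,\lceil\alpha^{-1}\log_2(1+a/\lambda)\rceil\}$, shortening the last jump if necessary. There are $\lceil X/g\rceil=O(\tau(a)+\lambda/\bar g)$ jumps. Each costs $O(aN/\lambda)$, and their number is also at most $X=O(\lambda)$.

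{\em Case $\delta=0$, $a<\lambda$.} Take $s_1=s_0$ and $\ell(s)=\max\{s_0,s/h\}$, where $h$ is the power of two in $[\lambda/a,2\lambda/a)$. By (\ref{eqn:start}) there are $O(\lambda)$ walks. They take $O(h\lambda)=O(\lambda^2/a)=O(\tau(a))$ slots. Their energy is $O(N\sum_s(s_0/s+1/h))=O(aN)$.

{\em Case $\delta>0$.} Take $s_1=\max\{s_0,s_*\}$. If $s_1>s_0$, jump through the scales $s_*2^{-x_J},\dots,s_*2^{-x_0}$ given by Lemma \ref{lem:levels} with $\mu=\delta$ and $y=a/W^\delta$. There are $O(\lambda/\bar g+\Psi(k,y))$ jumps. Their energy is $O(Ns_*^\delta(1+y))$, which is $O(aN)$ by (\ref{eqn:star}) and $s_*\le W$.

For $s\ge s_1$, let $\ell(s)$ be the least dyadic length with
\[
\ell(s)^{1+\delta}\ge s\max\big\{s^{-1/2},(s_*s)^{\delta/2}\big\}.
\]
Since $s_1$ is either $s_*$ or the smallest dyadic length, $\ell(s_1)=s_1$. Doubling $s$ multiplies the right side by a factor between $1$ and $2^{1+\delta}$, so $\ell(s)\le\ell(2s)\le2\ell(s)$. Moreover $s\le\ell(s)^{2+2\delta}$, which gives the required periodicity. By (\ref{eqn:walk}) and (\ref{eqn:star}), the energy of the walks is
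\[
O\Big(N\sum_s\big(s^{-1/2}+(s_*s)^{\delta/2}\big)\Big)=O\big(N+N(s_*W)^{\delta/2}\big)=O(aN).
\]
Walks occur only if $s_*<W$, and then $s_*>a^{2/\delta}/(2W)$. Their duration is at most
\[
\sum_s(s/s_*)^{\delta/(2+2\delta)}=O\big((W^\delta/a)^{1/(1+\delta)}\big).
\]

Finally, by Lemma \ref{lem:step} the return stage obeys the same bounds as the jumps and walks.
\end{IEEEproof}

Combining Theorems \ref{thm:lower}--\ref{thm:upper} gives the resource region.

\begin{corollary}\label{cor:region}
Let $\alpha\ge2$, under either phase model. Consider budgets $(T,B,E)$ and the conditions
\begin{equation}\label{eqn:region}
E\ge AN,\qquad B\ge A\big(\lambda+\tau(E/N)\big),\qquad T\ge A\Big(\tau(E/N)+\frac\lambda{\log(1+B/\lambda)}\Big).
\end{equation}
With $A$ a large constant, they are sufficient for $\epsilon$-consensus. With $A$ a small positive constant, they are necessary for exact consensus. More generally, they are necessary whenever $\epsilon\le N^{-1/2}/100$, or $\delta>0$, or the budget $E$ is at least $N$.
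\end{corollary}

Setting $\epsilon=0$ and $E=\Theta(N)$ gives the table in the introduction. For constant $\epsilon$, the ideal performance $T,B=O(1)$ and $E=O(N)$ sought in \cite{NBCA} is attainable precisely when $\alpha<4$ with fixed phases or $\alpha=2$ with uniform phases.

\section{Quantization}\label{sect:quantization}
In this section the measurements lie in $[0,1)$ and each message comes from an alphabet of size $L\ge2$. In \cite{NBCA}, $L$ is determined by the block length and the reception threshold, both of which are absorbed in our units. Let $\sigma^2$ be the worst case over inputs of $N^{-1}\sum_n\mathbb E(z_n(T)-\zave)^2$. We use unbiased random quantization, as is done there.

\begin{theorem}
The resources in Theorem \ref{thm:upper} suffice for $\sigma^2=O(\epsilon^2+L^{-2})$. Conversely, if $\epsilon\le1/1600$, every algorithm with $\sigma^2\le\epsilon^2$ obeys the bounds of Theorem \ref{thm:lower}, whatever its alphabet.
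\end{theorem}
\begin{IEEEproof}
If $\sigma^2\le\epsilon^2$, Markov's inequality gives (\ref{eqn:accurate}). For $\epsilon\le1/1600$, the proof of Theorem \ref{thm:lower} uses no other consequence of accuracy.

For the first claim, write the value of a team as $wx$. Here $w$ is the value it would hold if all measurements were $1$, which is known in advance, and $x\in[0,1]$. In each layer the weights $w$ sum to one. Before transmission, round each measurement or value $x$ to an adjacent multiple of $1/(L-1)$, randomly and without bias, using fresh randomness from the seed. A rounded number is forwarded unchanged. Errors thus arise only from initialization and from steps in which several values merge. Their contributions to $\hat z$ are martingale differences of size at most $w/(L-1)$. Initialization adds $O(L^{-2})$ to the variance, and a step with merges adds $O(L^{-2}\max w)$.

The steps that end in a layer with $\ell<r_0$ come first. There are at most $\log^CN$ of them, and each moves values by at most $\log^CN$. In every later step, a value stays within the cell of the new layer that contains its marker, and merges occur only if $s$ increases. A team in an $(s,\ell)$-layer therefore has $w=O((s^2+\log^CN)/N)$. Summed over the steps with merges, these bounds give $O(\sum_ss^2/N)+o(1)=O(1)$. Sampling, if used, adds at most $1.1s_0^2/N=O(\epsilon^2)$ by (\ref{eqn:variance}).
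\end{IEEEproof}

\section{Receiver Cooperation}\label{sect:receiver}
Rule (\ref{eqn:hear}) discards signals below the threshold, whereas cooperating receivers can pool them. To decide the conjecture in the conclusion of \cite{NBCA}, we therefore pass to the underlying Gaussian channel. In each channel use, node $n$ observes
\begin{equation}
Y_n=\sum_{m\ne n}|m-n|^{-\alpha/2}e^{\mathrm i\theta_{mn}}X_m+Z_n,
\end{equation}
where the $Z_n$ are independent standard complex Gaussians. Fixed phases are all zero. Uniform phases are independent over pairs and channel uses, and they are revealed at the end of the slot. A slot may contain any number of channel uses. A node's symbols are arbitrary functions of the placement, the seed, its measurement, and what it learned in earlier slots. Now $B$ counts channel uses, and $E$ is the expected sum of all $|X_m|^2$, in the worst case over inputs in $[0,1)^N$.

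We read the conjecture as asserting that a small $\sigma^2$ is attainable with $T,B=O(N^\kappa)$ and $E=O(N^{1+\kappa})$ for every $\kappa>0$. This is the sense of near-optimality used in \cite{NBCA}. The scheme below adapts the recursive pooling of quantized observations from \cite{ozgur}. The converse combines a bound on the power crossing a cut, as in \cite{ozgur}, with a cut that moves in time, in the spirit of \cite{LR}.

\begin{theorem}\label{thm:gaussian}
Over the Gaussian channel, the following hold.
\begin{enumerate}
\item[(a)] If $\delta\le2$, then $\sigma^2=O(N^{-2})$ is attainable with $T,B\le N^{o(1)}$ and $E\le N^{1+o(1)}$.
\item[(b)] If $\delta>2$ and $a\ge1$, every scheme with $\sigma^2\le10^{-4}$ and $E\le aN$ has $T=\Omega(N^{1/2-1/\delta}a^{-1/\delta})$.
\end{enumerate}
Thus the conjecture holds if and only if $\alpha\le4$ for uniform phases, and if and only if $\alpha\le6$ for fixed phases.
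\end{theorem}
\begin{IEEEproof}
(a) Choose a leader in each $r_0$-cell, and let the leader of a larger cell be that of its lower left quarter. A {\em link at scale $s$} conveys one bit from a sender to a receiver inside every $s$-cell that requests it. For $s=r_0$ these are any two nodes of the cell. For $s>r_0$ they are leaders of distinct quarters. With $O(\log^2N)$ links at scales at most $s$, the leader of each $s$-cell can learn the sum of $O(\log N)$-bit integers held by the cell's nodes. The same number of links lets it send such an integer to all of them. We round the measurements to multiples of $1/N$ and perform both operations with $s=W$. It remains to implement the links.

Let $F$ be the least power of two exceeding $e^{\sqrt{\log N}}$. In each cell, a link uses a sending group $\Cc$ and a receiving group $\Dc$. If $s<Fr_0$, these are just the sender and the receiver. Otherwise $\Dc$ is the receiver's $(s/F)$-cell. For uniform phases $\Cc$ is still the sender alone. For fixed phases it is the sender's $(s/F)$-cell, to which the bit is first distributed by smaller links.

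The $s$-cells take turns according to their coordinates modulo $A=\lceil\log^2N\rceil$. This takes $A^2$ slots of one channel use each. In its turn a cell draws a fresh random sign $\zeta$ from the seed, and each member of $\Cc$ sends $\pm\zeta\omega$ according to the bit, where
\[
\omega=\frac{s^{\alpha/2}\log N}{|\Cc|\sqrt{|\Dc|}}.
\]
Each $n\in\Dc$ forms $\zeta\,\mathrm{Re}(e^{-\mathrm i\theta_{mn}}Y_n)$, with $m$ the sender. The receiver decides by the sign of the sum of these numbers.

The signal in that sum has the correct sign and magnitude at least $2^{-\alpha/4}\sqrt{|\Dc|}\log N$. The noise is Gaussian with variance $|\Dc|/2$. Condition on the phases, the past, and $\zeta$. Another active cell at distance $r$ then contributes its own independent sign times a number of size $O(\sqrt{|\Dc|}\,(s/r)^{\alpha/2}\log N)$. Since $\sum(s/r)^2=O(A^{-2}\log N)$ over the other active cells, the squares of these numbers sum to $O(|\Dc|)$. By bounded differences and the Gaussian tail bound, noise and interference exceed half the signal with probability $O(e^{-c\log^2N})$.

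If $s\ge Fr_0$, the sum is computed by smaller links. The groups are then at least $s/4$ apart, so each summand has magnitude at most $N$ except with probability $O(e^{-N})$. Clip the summands to $[-N,N]$ and round them to multiples of $1/N$. They now have $O(\log N)$ bits, and rounding changes their sum by at most one, which does not affect the decision.

A link at scale $s$ thus calls $O(\log^2N)$ links at scales at most $s/F$. The recursion has depth $O(\sqrt{\log N})$, so there are $N^{o(1)}$ links in all. This bounds $T$ and $B$. By a union bound, all decisions are correct except with probability $O(N^{-2})$. Clipping the outputs to $[0,1]$ gives $\sigma^2=O(N^{-2})$.

Apart from the links that it calls, a link uses energy $O(Ns^{\alpha-2}\log^2N/(|\Cc||\Dc|))$. For $s<Fr_0$ this is $N^{1+o(1)}$. Otherwise $|\Cc||\Dc|=\Theta((s/F)^{2+2\phi})$, and the energy is $O(Ns^{\delta-2}F^4\log^2N)$. This is at most $N^{1+o(1)}$ because $\delta\le2$.

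(b) Let $\beta$ be a fair bit. Give the measurement $\beta/2$ to the nodes with abscissa below $W/4$, and zero to the others. The two possible averages differ by at least $0.9/8$. Some node in the right half of the square has mean squared error at most $10^{-4}/0.45$. By Markov's inequality, it can guess $\beta$ with error probability below $0.1$.

Put $d=W/(4T)$. We must show that $d\le C(aN)^{1/\delta}$, so we may assume $d\ge r_0$. Let $V_t$ be the set of nodes with abscissa at least $W/4+td$. Let $\Oc_t$ consist of the seed, all phases through slot $t$, and all observations of $V_t$ through slot $t$. Then $I(\beta;\Oc_0)=0$, while Fano's inequality gives $I(\beta;\Oc_T)\ge c$.

The symbols sent by $V_{t-1}$ in slot $t$ are determined by $\Oc_{t-1}$. Hence $\Oc_t$ is a function of $\Oc_{t-1}$, the phases $\Theta_t$ of slot $t$, and $\tilde{\mathbf Y}=\mathbf H\mathbf X+\mathbf Z$. Here $\mathbf X$ collects the symbols sent in slot $t$ from outside $V_{t-1}$, and $\mathbf H$ is the channel from those nodes to $V_t$. The phases $\Theta_t$ are independent of $(\beta,\Oc_{t-1})$, and $\mathbf Z$ is independent of all of these and of $\mathbf X$. With $h$ denoting differential entropy,
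\[
I(\beta;\Oc_t)-I(\beta;\Oc_{t-1})\le I(\beta;\tilde{\mathbf Y}\mid\Oc_{t-1},\Theta_t)\le h(\tilde{\mathbf Y})-h(\mathbf Z)\le\mathbb E\norm{\mathbf H\mathbf X}^2.
\]
The last step uses the Gaussian maximum entropy bound and $\log(1+x)\le x$.

Every distance appearing in $\mathbf H$ is at least $d$. For uniform phases the cross terms have mean zero, so (\ref{eqn:tail}) gives $\mathbb E\norm{\mathbf H\mathbf X}^2\le Cd^{2-\alpha}\,\mathbb E\norm{\mathbf X}^2$. For fixed phases, (\ref{eqn:tail}) bounds all row and column sums of $\mathbf H$ by $Cd^{2-\alpha/2}$, so its squared operator norm is at most $Cd^{4-\alpha}$. In both cases the factor is $Cd^{-\delta}$. Summing over $t$ yields $c\le Cd^{-\delta}aN$, as required.
\end{IEEEproof}

\section{Conclusion}
We have determined the energy, time, and bandwidth needed for exact consensus in the model of \cite{NBCA}, up to constant factors and for every path-loss exponent. The benchmark energy is always attainable, and the delay that it entails changes character at a critical exponent. All three resources can be nearly optimal at once only up to a certain exponent. That exponent is $2$ with uniform phases and no receiver cooperation. Coherent transmission and receiver cooperation each raise it by $2$.

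Two finer questions are not answered here. When $\delta\le0$ and $\epsilon>N^{-1/2}/100$, budgets below the benchmark energy can be feasible, and we have not characterized them. Over the Gaussian channel we have found the threshold, but not the full tradeoff. Our schedules also treat the placement as known, and the results share the synchronization and far-field assumptions of \cite{NBCA}.

\end{document}
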